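\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,textwidth=15cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\hD}{\widehat{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Homogenization of mass-action reaction networks of arbitrary order in connected-disconnected porous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

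\begin{abstract}
We homogenize reaction-diffusion systems in a medium made of a connected phase and disconnected inclusions, for kinetics controlled only by an entropy inequality. The bulk reactions may have any order, the diffusivities may depend on the species, and the medium may be periodic or stationary ergodic. The phases are coupled by a nonlinear Wentzell condition, with or without surface storage and surface diffusion. For all data of bounded entropy and on every time interval, renormalized solutions converge along subsequences to a renormalized solution of a macroscopic model. In this model a parabolic system is coupled to a transport equation for the distribution of the states of the inclusions. We give conditions under which the transport equation reduces to ordinary differential equations, and under which the whole sequence converges. The interface rates must satisfy one structural condition. With surface storage it admits all detailed balanced bimolecular reactions and transmission reactions of any order. A trimolecular example shows that homogenization can fail without it.
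\end{abstract}

\section{Introduction}

We study reaction-diffusion systems in a medium with two components: a connected phase $\Omega_\e^1$, and a phase $\Omega_\e^2$ formed by separate inclusions of size $\e$. Each phase carries $N$ chemical species, which react in the bulk and on the interface $\Gamma_\e$. The interface condition is of Wentzell type: the flux from the bulk is balanced by storage, diffusion and reaction on $\Gamma_\e$. Gahn \cite{Gahn} derived the macroscopic model for periodic inclusions and globally Lipschitz rates. Our goal is to derive it for the law of mass action, with no bound on the order of the bulk reactions, on the size of the data or on the length of the time interval.

The model comes from cell metabolism, where the connected phase is the cytosol and the inclusions are organelles. Mass-action rates are polynomials, and already one binding step $A+B\rightleftharpoons C$ violates a global Lipschitz condition. For a general network with unequal diffusivities there is no maximum principle, and the entropy inequality does not even make the rates integrable. Already in a homogeneous medium, the global theory for such networks is therefore based on the renormalized solutions of Fischer \cite{F15,F17}.

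Three difficulties arise as $\e\to0$. First, compactness in the disconnected phase is obtained in \cite{Gahn} by comparing the solution with its translates. This needs the Lipschitz bound, periodicity and strongly convergent initial data. Second, the renormalized equation is quadratic in the gradients, which oscillate. Third, truncating the concentrations on one side of $\Gamma_\e$ does not control the traces from the other side.

Nonlinear exchange between a connected phase and inclusions was homogenized in \cite{HJM,GNK,Gahn}. Results for superlinear kinetics use additional structure that gives stronger estimates. Mahato and B\"ohm \cite{MB} treat reversible networks in one perforated domain, with a diffusion coefficient common to all species. Das and Sinha \cite{DS} treat a system of three species, and Franchi, Heida and Lorenzani \cite{FHL} treat Smoluchowski coagulation in a random medium. For a fixed geometry, Hopf and Tang \cite{HT} recently constructed renormalized solutions with nonlinear flux conditions of arbitrary growth, and proved weak-strong uniqueness. They truncate both traces at once by reflecting across the interface. This device is not available in the limit $\e\to0$, where the concentration in the inclusions has no spatial gradient. We know of no homogenization theorem for general networks with unequal diffusivities, even for a single phase.

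In this paper we prove such a theorem for the two-phase problem (Theorem \ref{thm:main}). We do not look for strong compactness in the inclusions. Instead we derive a closed transport equation for their empirical distribution, so that the initial state may vary arbitrarily from one inclusion to the next. Strong convergence then follows from uniqueness for this equation (Theorem \ref{thm:ode}). In the periodic case this gives the model of \cite{Gahn}, for all times and bulk reactions of any order (Corollary \ref{cor:per}). For well prepared data the whole sequence converges as long as the macroscopic problem has a regular solution (Theorem \ref{thm:ws}). The interface terms are controlled by their own entropy dissipation, through condition \ref{A3} below, which cannot be dropped (Proposition \ref{prop:counter}). We also cover the two variants left open at the end of \cite{Gahn}, namely stationary interface conditions and vanishing surface diffusion.

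Several tools are borrowed. The removal of the quadratic defect by a chain rule and the truncated relative entropy are due to Fischer \cite{F15,F17}. Fluxes are identified with the oscillating test functions of Murat and Tartar \cite{MT}, in the setting of random measures of Zhikov and Piatnitski \cite{ZP}. A transport equation for the statistics of small particles appears in Niethammer's derivation of the LSW model \cite{N}.

Section \ref{sec:model} describes the medium and the equations. Section \ref{sec:ex} contains the a priori estimates and the existence of microscopic solutions. In Section \ref{sec:comp} we prove compactness in each phase, and in Section \ref{sec:macro} we derive and analyse the macroscopic model. The Appendix collects the facts from ergodic theory that we use.

\section{The microscopic model}\label{sec:model}

\subsection{The microscopic geometry}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain, let $T<\infty$ be arbitrary, and put $Q=(0,T)\times\Omega$. Let $(\tau_y)_{y\in\R^n}$ be a measurable, measure preserving and ergodic action on a probability space. A measurable random set, field or measure is \emph{stationary} if replacing the sample $\omega$ by $\tau_y\omega$ translates it by $-y$. We usually omit $\omega$.

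The medium is a stationary family of inclusions $Y_k\subset\R^n$. We put $G^2=\bigcup_kY_k$, $G^1=\R^n\setminus\overline{G^2}$ and $\Gamma=\partial G^2$, and we assume the following almost surely.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} The $Y_k$ are bounded connected Lipschitz domains with disjoint closures. Every compact set meets only finitely many of them, and $G^1$ is connected.
\item\label{G2} The surface density $\gamma=\E\,\cH^{n-1}(\Gamma\cap(0,1]^n)$ is finite, and the inclusions that meet the ball $B_R$ have maximal diameter $o(R)$ as $R\to\infty$.
\end{enumerate}
The volume fractions are $p_j=\mathbb P(0\in G^j)$. For a sequence $\e\to0$ let $I_\e$ be a set of indices $k$ with $\e\overline{Y_k}\subset\Omega$. We require that, for each $\Omega'\Subset\Omega$ and small $\e$, it contains all $k$ for which $\e\overline{Y_k}$ meets $\Omega'$. This is possible by \ref{G2}. Set
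\[
\Omega_\e^2=\bigcup_{k\in I_\e}\e Y_k,\qquad \Omega_\e^1=\Omega\setminus\overline{\Omega_\e^2},\qquad \Gamma_\e=\partial\Omega_\e^2 .
\]

\subsection{The microscopic equations}

Fix $\kappa\in\{0,1\}$. The unknowns $u_\e^j$, $j=1,2$, take values in $\R_+^N=[0,\infty)^N$, where we use the norm $|u|=\sum_i|u_i|$. They solve
\begin{equation}\label{micro}
\begin{aligned}
\partial_tu^j_{\e,i}-\nabla\cdot\big(D_i^j(\tfrac x\e)\nabla u^j_{\e,i}\big)&=f_i^j(u_\e^j)&&\text{in }\Omega_\e^j,\\
\e\Big(\kappa\,\partial_tu^j_{\e,i}-\nabla_{\Gamma_\e}\!\cdot\big(D^j_{\Gamma,i}(\tfrac x\e)\nabla_{\Gamma_\e}u^j_{\e,i}\big)-h_i^j(u_\e^1,u_\e^2)\Big)&=-D_i^j(\tfrac x\e)\nabla u^j_{\e,i}\cdot\mathbf n^j&&\text{on }\Gamma_\e,
\end{aligned}
\end{equation}
with no flux through $\partial\Omega$ and initial values $u^j_{\e,0}$. Here $\mathbf n^j$ is the outer normal of $\Omega_\e^j$. The dynamic condition of \cite{Gahn} is the case $\kappa=1$, and $\kappa=0$ is the stationary condition. We also allow all $D^j_{\Gamma,i}$ to vanish.

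We treat bulk and surface together. Let $P(y)$ be the identity for $y\notin\Gamma$. For $y\in\Gamma$ let it be the tangential projection if there is surface diffusion, and zero otherwise. Let $A_i^j$ equal $D_i^j$ off $\Gamma$ and $D^j_{\Gamma,i}$ on $\Gamma$, and put $A^j_{i,\e}=A_i^j(\cdot/\e)$. Let $F_\e^j$ equal $f^j(u_\e^j)$ in $\Omega_\e^j$ and $h^j(u_\e^1,u_\e^2)$ on $\Gamma_\e$. Define
\[
\lambda_\e^j=dx|_{\Omega_\e^j}+\e\cH^{n-1}|_{\Gamma_\e},\qquad m_\e^j=dx|_{\Omega_\e^j}+\kappa\e\cH^{n-1}|_{\Gamma_\e},\qquad \theta_j=p_j+\kappa\gamma .
\]
The unscaled measures $\lambda^j,m^j$ are defined in the same way from $G^j$ and $\Gamma$. For a stationary field $\beta$ we write $\langle\beta\rangle=\E\int_{(0,1]^n}\beta\,d\lambda^1$. Let $\cS$ be the space of stationary functions $w$ that are $C^1$ in $y$, with $w$ and $\nabla w$ uniformly bounded. The effective tensors are the symmetric matrices given by
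\begin{equation}\label{Dhat}
e\cdot\hD_ie=\inf_{w\in\cS}\big\langle A_i^1(e+\nabla w)\cdot(e+\nabla w)\big\rangle,\qquad e\in\R^n .
\end{equation}
Finally, fix $c^1,c^2\in(0,\infty)^N$ and define the entropy densities
\[
\eta^j(u)=1+\sum_i\Big(u_i\log\frac{u_i}{c_i^j}-u_i+c_i^j\Big),\qquad \eta^\Gamma(u^1,u^2)=\eta^1(u^1)+\eta^2(u^2).
\]

\medskip\noindent\textbf{Assumptions on the data.}
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The $A_i^j$ are stationary and symmetric, and $c_0P\le A_i^j\le c_0^{-1}P$ for some $c_0>0$. The matrices $\hD_i$ are positive definite.
\item\label{A2} The maps $f^j:\R_+^N\to\R^N$ and $h=(h^1,h^2):\R_+^{2N}\to\R^{2N}$ are locally Lipschitz. For some $K\ge0$ and all positive arguments,
\[
d^j:=K\eta^j-f^j\cdot D\eta^j\ge0,\qquad d^\Gamma:=\kappa K\eta^\Gamma-h\cdot D\eta^\Gamma\ge0 .
\]
We extend $d^j,d^\Gamma$ to the closed orthants by their lower semicontinuous envelopes.
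\item\label{A3} For $j=1,2$ and all $R,\delta>0$ there is $C_{R,\delta}$ such that
\[
|h^j(u^1,u^2)|\le\delta\,(\kappa\eta^\Gamma+d^\Gamma)(u^1,u^2)+C_{R,\delta}\qquad\text{whenever }|u^j|\le R .
\]
\item\label{A4} The initial values are nonnegative, and $H_{\e,0}:=\sum_j\int\eta^j(u^j_{\e,0})\,dm_\e^j$ is bounded in $\e$.
\end{enumerate}
Condition \ref{A2} implies quasi-positivity: a component of $f^j$ or $h$ is nonnegative where the corresponding concentration vanishes. Otherwise $d^j$ or $d^\Gamma$ would tend to $-\infty$ near such a point. There is no growth condition on $f^j$.

\begin{remark}[Kinetics]\label{rem:kin}
Every mass-action network with a complex balanced equilibrium $c^j$ satisfies $f^j\cdot D\eta^j\le0$ \cite{HJ}. On the interface consider reversible reactions $\alpha\rightleftharpoons\beta$ in detailed balance, with $\alpha,\beta\in\N_0^{2N}$. Each contributes $k(X-Y)(\beta-\alpha)$ to $h(U)$, where $X=\prod_l(U_l/c_l)^{\alpha_l}$, $Y=\prod_l(U_l/c_l)^{\beta_l}$ and $c=(c^1,c^2)$. It contributes $k(X-Y)\log(X/Y)$ to $d^\Gamma$. For every $L>1$,
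\[
|X-Y|\le L\min(X,Y)+\frac{(X-Y)\log(X/Y)}{\log L}.
\]
Hence \ref{A3} holds if \emph{every reaction that changes phase $j$ has one side with at most $\kappa$ molecules of the other phase}. This includes reactions of any order among the species of one phase. It includes transmission reactions of any order, whose reactants lie in one phase and whose products lie in the other. For $\kappa=1$ it also includes all reactions with at most two molecules on each side, such as antiport. Globally Lipschitz quasi-positive terms may be added to $f^j$, and for $\kappa=1$ also to $h$, by increasing $K$.
\end{remark}

\begin{remark}[Media]
The periodic medium of \cite{Gahn} is included by taking the torus as probability space. Then our results hold for every sample, and \eqref{Dhat} is the usual cell formula. Another example is the union of unit balls around the points of a subcritical Poisson process, with its cavities filled. Here \ref{G1} holds because the spheres are in general position, and \ref{G2} holds because cluster diameters have exponential tails \cite[Chapter 10]{Pen}. The positivity in \ref{A1} follows from that of the effective conductivity of $G^1$, which is proved in \cite{HJV}.
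\end{remark}

We now fix a sample outside the null set described in the Appendix. This set depends only on the medium and the $A_i^1$.

\section{Renormalized solutions and a priori estimates}\label{sec:ex}

\subsection{Function spaces}

With surface diffusion, $V_\e^j$ is the space of functions in $H^1(\Omega_\e^j)$ whose trace lies in $H^1(\Gamma_\e)$. Without it, $V_\e^j=H^1(\Omega_\e^j)$. Its elements are defined $\lambda_\e^j$-almost everywhere. On $\Gamma_\e$ the symbol $\nabla v$ stands for the tangential gradient in the first case and for zero in the second. The space $V_\e^j$ embeds compactly into $L^2(\lambda_\e^j)$.

Smooth functions on $\R^n$ are dense in $V_\e^j$. Indeed, approximating the trace by Lipschitz functions shows that Lipschitz functions are dense, and their mollifications converge weakly in $V_\e^j$.

Let $\mathcal X$ be the set of $\xi\in C^2(\R_+^N)$ that are constant outside a bounded set. Fix a smooth $\zeta:\R\to[0,1]$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. For integers $E\ge3$ and $\one=(1,\dots,1)$ put
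\[
\Phi^E(u)=E\one+\zeta\Big(\frac{\log|u|}{\log E}\Big)(u-E\one).
\]
The components of $\Phi^E$ belong to $\mathcal X$. With $C$ independent of $E$,
\begin{equation}\label{Phi}
\begin{gathered}
\Phi^E(u)=u\ \text{ if }|u|\le E,\qquad E\le|\Phi^E(u)|\le N|u|\ \text{ if }|u|\ge E,\\
|D\Phi^E|\le C,\qquad |u|\,|D^2\Phi^E(u)|\le C/\log E .
\end{gathered}
\end{equation}
Double integrals run over $(0,T)$ and space, and we omit $dt$. A sequence $g_\e$ is \emph{equi-integrable} if $\lim_{L\to\infty}\limsup_\e\iint(|g_\e|-L)_+\,d\lambda_\e^j=0$.

\subsection{A priori estimates}

The entropy and its dissipation are
\begin{align*}
H_\e&=\sum_j\int\eta^j(u_\e^j)\,dm_\e^j,\\
\cD_\e&=4\sum_{i,j}\int A^j_{i,\e}\nabla\sqrt{u^j_{\e,i}}\cdot\nabla\sqrt{u^j_{\e,i}}\,d\lambda_\e^j+\sum_j\int_{\Omega_\e^j}d^j(u_\e^j)\,dx+\e\int_{\Gamma_\e}d^\Gamma(u_\e^1,u_\e^2)\,d\cH^{n-1}.
\end{align*}

\begin{definition}
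A nonnegative pair $(u_\e^1,u_\e^2)$ with $\sqrt{u^j_{\e,i}}\in L^2(0,T;V_\e^j)$ is a \emph{renormalized solution} of \eqref{micro} if two conditions hold. First, for almost every $t$,
\begin{equation}\label{ent}
e^{-Kt}H_\e(t)+\int_0^te^{-Kt'}\cD_\e(t')\,dt'\le H_{\e,0}.
\end{equation}
Second, for $j=1,2$, all $\xi\in\mathcal X$ and all $\psi\in C_c^1([0,T)\times\R^n)$, omitting the indices $\e$ and $j$,
\begin{equation}\label{ren}
-\iint\xi(u)\partial_t\psi\,dm-\int\xi(u_0)\psi(0)\,dm+\sum_i\iint A_i\nabla u_i\cdot\nabla\big(\partial_i\xi(u)\psi\big)\,d\lambda=\iint D\xi(u)\cdot F\,\psi\,d\lambda .
\end{equation}
\end{definition}

Here $\nabla u_i=2\sqrt{u_i}\,\nabla\sqrt{u_i}$, and the last integral exists by \ref{A3} and \eqref{ent}. A bounded renormalized solution is a weak solution.

\begin{lemma}\label{lem:apriori}
Renormalized solutions satisfy the following, with $C$ independent of $\e$ and $E$.
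\begin{enumerate}[label=(\roman*)]
\item $H_\e(t)+\int_0^T\cD_\e\le C$, and $\int_{\{|u_\e^j(t)|>E\}}|u_\e^j(t)|\,dm_\e^j\le C/\log E$, for almost every $t$ and for the initial values.
\item For each $R$, the sequence $F_\e^j1_{\{|u_\e^j|\le R\}}$ is equi-integrable.
\item Let $J_i^E=\sum_l\partial_l\Phi_i^E(u)A_l\nabla u_l$. For all $\psi$ as in \eqref{ren},
\begin{equation}\label{trunc}
\Big|-\iint\Phi_i^E(u)\partial_t\psi\,dm-\int u_{0,i}\psi(0)\,dm+\iint\big(J_i^E\cdot\nabla\psi-D\Phi_i^E(u)\cdot F\,\psi\big)d\lambda\Big|\le\frac{C\|\psi\|_\infty}{\log E}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{ent} and \ref{A4}. For (ii), the bulk part is bounded. By \ref{A3} and (i), the part of the surface term that exceeds $C_{R,\delta}$ has integral at most $C\delta$. For (iii) take $\xi=\Phi_i^E$ in \eqref{ren}. By \eqref{Phi}, the term with $D^2\Phi^E_i$ is pointwise at most $C|\psi||\nabla\sqrt u|^2/\log E$. The error in the initial term is controlled by (i).
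\end{proof}

Inequality \eqref{trunc} is linear in the gradients, so it survives weak limits. The next lemma, a version of the argument of \cite{F15}, recovers the exact equation from it.

\begin{lemma}\label{lem:chain}
Let $(V,m,\lambda,A_i)$ be either $(V_\e^j,m_\e^j,\lambda_\e^j,A^j_{i,\e})$ or $(H^1(\Omega),\theta_1dx,dx,\hD_i)$. Let $\sqrt{u_i}\in L^2(0,T;V)$ and $0\le u_0\in L^1(m)$, and let $F1_{\{|u|\le R\}}$ be integrable for all $R$. If \eqref{trunc} holds for all $i$ and $E$, then \eqref{ren} holds.
\end{lemma}

\begin{proof}
Fix $\xi\in\mathcal X$, and let $E$ be so large that $\xi$ is constant on $\{|u|\ge E-1\}$. Choose a smooth $v_0\ge0$ with $\|v_0-u_0\|_{L^1(m)}\le1/\log E$. For $t>0$ put $v=\Phi^E(u)$, $J=J^E$ and $r=D\Phi^E(u)F$. For $t<0$ put $v=v_0$, $J=0$ and $r=0$. Then
\[
\Big|\int_{-\infty}^T\Big(-\int v\cdot\partial_t\Psi\,dm+\int(J:\nabla\Psi-r\cdot\Psi)\,d\lambda\Big)dt\Big|\le\frac{C\|\Psi\|_\infty}{\log E}
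\]
for all vector valued $\Psi\in C_c^1((-\infty,T)\times\R^n)$. By density and truncation this extends to bounded $\Psi\in H^1(\R;V)^N$ with compact support in $(-\infty,T)$.

Extend $\psi$ to negative times with compact support. Let a subscript $\delta$ denote mollification in time with an even kernel, and take $\Psi=(D\xi(v_\delta)\psi)_\delta$. The first term becomes
\[
\int_{-\infty}^T\!\int\partial_tv_\delta\cdot D\xi(v_\delta)\psi\,dm\,dt=-\int_{-\infty}^T\!\int\xi(v_\delta)\partial_t\psi\,dm\,dt .
\]
As $\delta\to0$ it tends to $-\iint\xi(v)\partial_t\psi\,dm-\int\xi(v_0)\psi(0)\,dm$. Moreover $\Psi\to D\xi(v)\psi$ in $L^2(V)$, and boundedly in measure.

By \eqref{Phi} we have $\xi(v)=\xi(u)$ and $D\xi(v)=D\xi(u)$. Both $D\xi(u)$ and its gradient vanish where $|u|\ge E$. Where $|u|<E$ we have $J_i=A_i\nabla u_i$ and $r=F$. So \eqref{ren} holds up to an error $C_{\xi,\psi}/\log E$. Let $E\to\infty$.
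\end{proof}

\subsection{Existence}

\begin{theorem}\label{thm:ex}
Under \ref{A1}--\ref{A4}, problem \eqref{micro} has a renormalized solution for every $\e$.
\end{theorem}

\begin{proof}
We omit $\e$. Let $\chi_l$, $l\in\N$, denote compactly supported Lipschitz cut-offs on $\R_+^N$ and on $\R_+^{2N}$, with values in $[0,1]$ and equal to $1$ on $\{|\cdot|\le l\}$. Replace $f^j$, $h$ and $u_0^j$ by $\chi_lf^j$, $\chi_lh$ and $\min(u_0^j,l)$, and evaluate the rates at the positive part of their argument.

These rates are bounded and globally Lipschitz. The Galerkin method gives a weak solution $u_l^j\in L^2(0,T;V^j)\cap H^1(0,T;(V^j)')$, with pivot space $L^2(m^j)$. For $\kappa=0$ the surface terms are absorbed by the trace inequality. Testing with the negative parts and using quasi-positivity gives $u_l\ge0$. By the chain rule, $u_l$ satisfies \eqref{ren} with the modified data.

Now test with $D\eta^j(u_l^j+\delta\one)$. By local Lipschitz continuity,
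\[
\chi_l(u)f^j(u)\cdot D\eta^j(u+\delta\one)\le K\eta^j(u+\delta\one)-\chi_l(u)\,d^j(u+\delta\one)+C_l\,\delta|\log\delta| ,
\]
and similarly for $h$. Letting $\delta\to0$ gives \eqref{ent} for $u_l$, with $\chi_ld^j$ and $\chi_ld^\Gamma$ in place of $d^j$ and $d^\Gamma$. Condition \ref{A3} holds for $\chi_lh$ and $\chi_ld^\Gamma$ with the same constants. Hence Lemma \ref{lem:apriori} holds uniformly in $l$.

For fixed $E$, the sequence $\Phi^E(u_l^j)$ is bounded in $L^2(0,T;V^j)$. By \eqref{ren}, its time derivative is bounded in $L^1(0,T;C^1(\overline\Omega)')$. By \cite[Corollary 4]{Simon} it is precompact in $L^2(dt\otimes m^j)$, and by the trace inequality also in $L^2(dt\otimes\lambda^j)$. Since $u_l^j$ is bounded in $L^1(dt\otimes\lambda^j)$, a subsequence converges almost everywhere to some $u^j$, and $\sqrt{u_l^j}\wto\sqrt{u^j}$ in $L^2(0,T;V^j)$.

Lower semicontinuity gives \eqref{ent} for $u$. In \eqref{trunc} the flux is a product of a bounded, almost everywhere convergent factor and a weakly convergent one. The reaction term converges by Vitali's theorem. Thus $u$ satisfies \eqref{trunc}, and Lemma \ref{lem:chain} applies.
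\end{proof}

\section{Compactness results}\label{sec:comp}

\subsection{The connected domain $\Omega_\e^1$}

In this subsection we omit the index $j=1$. By Lemma \ref{lem:erg}, $\lambda_\e\wto(p_1+\gamma)dx$ and $m_\e\wto\theta_1dx$ on $\overline\Omega$. Indeed, the medium is unmodified on compact subsets of $\Omega$, and thin layers along $\partial\Omega$ have asymptotically small measure.

We say that $v_\e\to v$ \emph{strongly} if
\[
\iint g(t,x,v_\e)\,d\lambda_\e\to(p_1+\gamma)\iint g(t,x,v)\,dx\qquad\text{for all bounded continuous }g .
\]
It suffices to test with bounded Lipschitz $g$. So an equivalent condition is that for each $\delta>0$ there is a continuous $\varphi$ on $\overline Q$ with
\begin{equation}\label{strong}
\iint\min(1,|v-\varphi|)\,dx+\limsup_\e\iint\min(1,|v_\e-\varphi|)\,d\lambda_\e\le\delta .
\end{equation}
Strong convergence is preserved by forming tuples and by composing with continuous maps. It implies the same convergence for $m_\e$ and for the bulk measure, with the factors $\theta_1$ and $p_1$. Replacing $v_\e$ by $\varphi$ also gives the following \emph{product rule}. Let $v_\e$ be uniformly bounded and converge strongly to $v$. Let $g_\e$ be locally equi-integrable in $Q$, with $g_\e\lambda_\e dt\wto g\,dx\,dt$. Then $v_\e g_\e\lambda_\e dt\wto vg\,dx\,dt$ in $Q$.

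Our media need not have bounded extension operators, see \cite{HJV}. The following auxiliary criterion uses instead the divergence free fluxes $\sigma_{i,e}$ of Lemma \ref{lem:flux}. We evaluate them at $x/\e$ without changing the notation.

\begin{lemma}\label{lem:comp}
Let $|v_\e|\le C$ and $\iint|\nabla v_\e|^2d\lambda_\e\le C$, with $v_\e\in L^2(0,T;V_\e)$. Assume that $t\mapsto\int v_\e\psi\,dm_\e$ is bounded in $BV(0,T)$ for each $\psi\in C_c^\infty(\Omega)$. Then a subsequence converges strongly.
\end{lemma}

\begin{proof}
Pass to a subsequence with $v_\e m_\e dt\wto\theta_1v\,dx\,dt$. Fix $\Omega'\Subset\Omega$ and $\chi\in C_c^\infty(\Omega')$ with $0\le\chi\le1$. Let $\rho_r$ be a radial mollifier supported in $B_r$. For $R\in\N$ put $r=R\e$, and let $\bar v(t,x)$ be the $\lambda_\e$-mean of $v_\e(t)$ over $B_r(x)$, or zero if this ball has no mass. We write $o(1)$ for quantities whose upper limit as $\e\to0$ tends to zero as $R\to\infty$.

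\emph{Step 1: $v_\e$ is nearly constant on the scale $r$.} Let $\mathcal G_L$ be the event that
\[
\inf_{c\in\R}\int_{B_R}|w-c|^2d\lambda\le L\int_{B_L\cap G^1}|\nabla w|^2dy\qquad\text{for all smooth }w .
\]
Almost every sample lies in some $\mathcal G_L$. To see this, cover $\overline{B_R\cap G^1}$ by finitely many Lipschitz charts, join these by chains of balls in the connected set $G^1$, and use the Poincar\'e and trace inequalities. Consider
\begin{equation}\label{local}
\int_0^T\!\!\int_{\Omega'}\int\rho_r(x-y)\,|v_\e(t,y)-\bar v(t,x)|^2\,d\lambda_\e(y)\,dx\,dt .
\end{equation}
The points $x$ with $\tau_{x/\e}\omega\in\mathcal G_L$ contribute at most $C_{R,L}\e^2$. By Lemma \ref{lem:erg}, the others contribute in the limit at most $C\,\E[1_{\mathcal G_L^c}(\rho_R*\lambda)(0)]$, which tends to zero as $L\to\infty$. So \eqref{local} tends to zero for each $R$.

Let $\beta$ be a stationary field with $\langle\beta^2\rangle<\infty$. The Cauchy--Schwarz inequality and both parts of Lemma \ref{lem:erg} now give
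\begin{equation}\label{avg}
\big\|\rho_r*\big(v_\e\beta(\cdot/\e)\lambda_\e\big)-\langle\beta\rangle\bar v\big\|_{L^1((0,T)\times\Omega')}=o(1).
\end{equation}

\emph{Step 2: no oscillations on larger scales.} Since $\hD_1$ is invertible, there are divergence free fluxes $\sigma^l$ with $\langle\sigma^l\rangle=e_l$, $l=1,\dots,n$. Put
\[
\alpha=\theta_1^{-1}\chi\,\rho_r*(v_\e m_\e),\qquad W^l=\chi\,\rho_r*(v_\e\sigma^l\lambda_\e),\qquad S^l=W^l-\alpha e_l .
\]
By \eqref{avg}, $\alpha-\chi\bar v$ and $S^l$ are $o(1)$ in $L^1$. Moreover
\[
\nabla\cdot W^l=\chi\,\rho_r*(\sigma^l\cdot\nabla v_\e\,\lambda_\e)+\nabla\chi\cdot\rho_r*(v_\e\sigma^l\lambda_\e)
\]
is bounded in $L^1$ for small $\e$, by a constant independent of $R$.

Let $k$ be the gradient of the fundamental solution of the Laplacian. For each $t$,
\[
\alpha=\sum_lk_l*\partial_l\alpha=\sum_lk_l*\nabla\cdot W^l-\sum_lk_l*\nabla\cdot S^l .
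\]
We have $\|k-\rho_\delta*k\|_{L^1(\R^n)}\le C\delta$ by scaling and the mean value property. The map $S\mapsto k_l*\nabla\cdot S$ is of weak type $(1,1)$ \cite[Chapter II]{Stein}. Integrating in $t$, we obtain for all $\delta,\mu>0$
\begin{equation}\label{weak11}
\big|\{(t,x):|\alpha-\rho_\delta*\alpha|>\mu\}\big|\le C(\delta+o(1))/\mu .
\end{equation}

\emph{Step 3: conclusion.} For fixed $\delta$, the function $\rho_\delta*\alpha(t,x)$ differs uniformly by $O(r)$ from $\theta_1^{-1}\int v_\e\chi\rho_\delta(x-\cdot)\,dm_\e$. By the $BV$ bound, the latter converges in $L^1(0,T)$ to $\rho_\delta*(\chi v)(\cdot,x)$ for each $x$, and it is uniformly bounded. Together with \eqref{weak11} and $\delta\to0$, this shows that $\chi(\bar v-v)$ is $o(1)$ in measure. As it is bounded, it is $o(1)$ in $L^1$.

For continuous $\varphi$, Step 1 therefore gives
\[
\iint\chi|v_\e-\varphi|\,d\lambda_\e\le\iint\chi|\bar v-\varphi|\,(\rho_r*\lambda_\e)\,dx+o(1)\le(p_1+\gamma)\iint|v-\varphi|\,dx+o(1).
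\]
Letting $\chi\uparrow1$ and taking $\varphi$ close to $v$ in $L^1(Q)$ proves \eqref{strong}.
\end{proof}

\begin{proposition}\label{prop:conn}
For any renormalized solutions, a subsequence of $u_\e^1$ converges strongly to some $u$ with $\sqrt{u_i}\in L^2(0,T;H^1(\Omega))$. For every continuous weight $\varpi(t)\ge0$,
\begin{equation}\label{lsc}
\iint\varpi\,\hD_i\nabla\sqrt{u_i}\cdot\nabla\sqrt{u_i}\,dx\le\liminf_\e\iint\varpi\,A_{i,\e}\nabla\sqrt{u_{\e,i}}\cdot\nabla\sqrt{u_{\e,i}}\,d\lambda_\e .
\end{equation}
For every $\chi\in C_c(\R_+^N)$ we have, as measures on $\overline Q$,
\begin{equation}\label{fluxconv}
\chi(u_\e)A_{i,\e}\nabla u_{\e,i}\,\lambda_\e dt\wto\chi(u)\hD_i\nabla u_i\,dx\,dt .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{ren} and Lemma \ref{lem:apriori}, the components of $\Phi^E(u_\e)$ satisfy the hypotheses of Lemma \ref{lem:comp}. Along a diagonal subsequence, $\Phi^E(u_\e)\to v^E$ strongly for every $E$. Since $\iint|\Phi^E(u_\e)|\,dm_\e\le C$, we have $\|v^E\|_{L^1}\le C$. By \eqref{Phi},
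\[
\limsup_\e\,(dt\otimes\lambda_\e)\{|u_\e|>E\}\le(p_1+\gamma)\,\big|\{|v^E|\ge E\}\big|\le C/E .
\]
Hence $(v^E)$ is a Cauchy sequence in measure. Its limit $u$ satisfies \eqref{strong} with $v_\e=u_\e$.

Let $v_\e\to v$ be any uniformly bounded, strongly convergent sequence with $\nabla v_\e$ bounded in $L^2$. For $\psi\in C_c^\infty(Q)$, Lemma \ref{lem:flux} and the product rule give
\begin{equation}\label{divcurl}
\iint\psi\,\sigma_{i,e}\cdot\nabla v_\e\,d\lambda_\e=-\iint v_\e\,\sigma_{i,e}\cdot\nabla\psi\,d\lambda_\e\to-\iint v\,\hD_ie\cdot\nabla\psi\,dx .
\end{equation}
For $\Psi\in C_c^\infty(Q)^n$ put $q=\sum_l\Psi_l\,q_{i,e_l}(x/\e)$, with $q_{i,e}$ from Lemma \ref{lem:flux}. We use the inequality $A\nabla v_\e\cdot\nabla v_\e\ge2Aq\cdot\nabla v_\e-Aq\cdot q$ with $A=A_{i,\e}$. It yields
\[
\liminf_\e\iint\varpi\,A_{i,\e}\nabla v_\e\cdot\nabla v_\e\,d\lambda_\e\ge-\iint\varpi\,\big(2v\,\nabla\cdot(\hD_i\Psi)+\hD_i\Psi\cdot\Psi\big)\,dx .
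\]
Take the supremum over $\Psi$, apply this to $v_\e=\min(\sqrt{u_{\e,i}},L)$, and let $L\to\infty$. This proves $\sqrt{u_i}\in L^2(0,T;H^1(\Omega))$ and \eqref{lsc}.

To prove \eqref{fluxconv}, choose $E$ with $\operatorname{supp}\chi\subset\{|u|<E\}$. Test \eqref{ren} with $\xi=\Phi_i^E$ and $\e\psi(t,x)w(x/\e)$, where $\psi\in C_c^\infty(Q)$ and $w\in\cS$. All terms but one are $O(\e)$, including the quadratic one. Hence $J_i^E\cdot(\nabla w)(x/\e)\,\lambda_\e dt\wto0$. This density is bounded in $L^2$, and $\chi(u_\e)J_i^E=\chi(u_\e)A_{i,\e}\nabla u_{\e,i}$. By the product rule,
\begin{equation}\label{cell}
\chi(u_\e)A_{i,\e}\nabla u_{\e,i}\cdot(\nabla w)(x/\e)\,\lambda_\e dt\wto0 .
\end{equation}
Next apply \eqref{divcurl} to $v_\e=\min(u_{\e,i},E)$. The density $\sigma_{i,e}\cdot\nabla v_\e$ is locally equi-integrable, because $|\sigma_{i,e}|^2$ is. So the product rule gives
\begin{equation}\label{cell2}
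\chi(u_\e)\,\sigma_{i,e}\cdot\nabla u_{\e,i}\,\lambda_\e dt\wto\chi(u)\,\hD_ie\cdot\nabla u_i\,dx\,dt .
\end{equation}
Now write $A_ie=\sigma_{i,e}-A_i\nabla w+\big(A_i(e+\nabla w)-\sigma_{i,e}\big)$. By Lemma \ref{lem:flux} we can choose $w$ so that the last term has arbitrarily small mean square. Then \eqref{cell} and \eqref{cell2} give \eqref{fluxconv} in $Q$. The $L^2$ bound on the flux extends it to $\overline Q$.
\end{proof}

\subsection{The disconnected domain $\Omega_\e^2$}

For $k\in I_\e$ choose $x_k\in\e Y_k$ and put
\[
M_k=m_\e^2(\e\overline{Y_k}),\qquad s_k=\frac{\cH^{n-1}(\partial Y_k)}{|Y_k|+\kappa\cH^{n-1}(\partial Y_k)} .
\]
The $\lambda_\e^2$-measure of the boundary of this inclusion is $s_kM_k$, and its volume is $(1-\kappa s_k)M_k$. Let $z_k(t)$ and $z_k^0$ be the $m_\e^2$-means of $u_\e^2(t)$ and $u^2_{\e,0}$ over $\e\overline{Y_k}$. The \emph{label} of the inclusion is
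\[
a_k=(s_k,z_k^0)\in\cA:=\{s\ge0:\kappa s\le1\}\times\R_+^N .
\]
Let $a_\e$ and $z_\e$ be the functions equal to $a_k$ and $z_k$ on $\e\overline{Y_k}$. Define the empirical measures
\[
\Pi_\e=\sum_kM_k\,\delta_{(x_k,a_k)},\qquad \nu_\e=\sum_kM_k\,\delta_{(x_k,a_k,z_k(t))}\,dt .
\]
They are tight, because $\sum_kM_k\big(s_k+\eta^2(z_k^0)+\eta^2(z_k(t))\big)\le C$ by Jensen's inequality. Narrow convergence means convergence against bounded continuous functions. By \ref{A4} and Lemma \ref{lem:apriori}(i), a subsequence satisfies
\begin{equation}\label{data}
H_{\e,0}\to H_0,\qquad u^1_{\e,0}\,m_\e^1\wto\theta_1u_0\,dx,\qquad\Pi_\e\to\Pi\ \text{ narrowly},
\end{equation}
with $u_0\in L^1(\Omega;\R_+^N)$.

Call $Y_k$ \emph{$L$-regular} if $s_k\le L$ and $\int_{\overline{Y_k}}|w-\bar w|^2d\lambda^2\le L\int_{Y_k}|\nabla w|^2dy$ for all $w\in H^1(Y_k)$, where $\bar w$ is the $m^2$-mean of $w$. Every inclusion is $L$-regular for some $L$. Applying Lemma \ref{lem:erg} to the restriction of $\lambda^2$ to the remaining inclusions gives
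\begin{equation}\label{irreg}
\lim_{L\to\infty}\limsup_\e\ \lambda_\e^2\Big(\bigcup\big\{\e\overline{Y_k}:k\in I_\e,\ Y_k\text{ not $L$-regular}\big\}\Big)=0 .
\end{equation}
In particular $s$ is uniformly integrable with respect to $\Pi_\e$ and $\nu_\e$. The diameters of the $\e Y_k$ tend to zero uniformly. Hence $\Pi=\pi_x(da)\,dx$, with $\pi_x(\cA)=\theta_2$ and $\int s\,d\pi_x=\gamma$ for almost every $x$.

\begin{proposition}\label{prop:disc}
Assume \eqref{data} and $u_\e^1\to u$ strongly. Along a subsequence, $\nu_\e$ converges narrowly to $\nu=\nu_{t,x,a}(dz)\,\Pi(dx,da)\,dt$, where the $\nu_{t,x,a}$ are probability measures on $\R_+^N$. Moreover
\begin{equation}\label{const}
\iint\min(1,|u_\e^2-z_\e|)\,d\lambda_\e^2+\iint|u_\e^2-z_\e|\,dm_\e^2\to0 .
\end{equation}
For bounded continuous $g$,
\begin{align}
\int_0^T\!\!\int_{\Omega_\e^2}g(t,x,a_\e,u_\e^2)\,dx\,dt&\to\int(1-\kappa s)\,g(t,x,a,z)\,d\nu,\label{bulk2}\\
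\e\int_0^T\!\!\int_{\Gamma_\e}g(t,x,a_\e,u_\e^1,u_\e^2)\,d\cH^{n-1}dt&\to\int s\,g(t,x,a,u(t,x),z)\,d\nu .\label{surf}
\end{align}
These limits also hold for continuous $g$ if the integrands on the left are equi-integrable. For lower semicontinuous $g\ge0$, the right-hand sides are at most the lower limits of the left-hand sides.
\end{proposition}

\begin{proof}
The first claim follows from tightness and disintegration. Let $w=\sqrt{u^2_{\e,i}}$, and let $\bar w$ be its $m^2_\e$-mean on each inclusion. On the union of the $L$-regular inclusions we have
\[
\iint|w-\bar w|^2d\lambda_\e^2\le CL\e^2,\qquad\iint\bar w^2\,d\lambda_\e^2\le C(1+L).
\]
Also, $z_{\e,i}-\bar w^2$ is the $m^2_\e$-mean of $|w-\bar w|^2$. Hence the integral of $|w^2-z_{\e,i}|$ over these inclusions is at most $C_L\e$. With \eqref{irreg} this proves the first convergence in \eqref{const}. The second follows because $u_\e^2$ and $z_\e$ have bounded entropy.

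It suffices to prove \eqref{surf} for bounded Lipschitz $g$. Take $\varphi\ge0$ as in \eqref{strong}. On the $k$-th inclusion replace $(x,u_\e^1,u_\e^2)$ by $(x_k,\varphi(t,x_k),z_k(t))$. The asymptotic error is at most $C\delta$. The resulting integral is $\int s\,g(t,x,a,\varphi(t,x),z)\,d\nu_\e$, and it converges to the same integral against $\nu$. The $(t,x)$-marginal of $s\nu$ is $\gamma\,dx\,dt$, so replacing $\varphi$ by $u$ costs at most $C\delta$ again. The proof of \eqref{bulk2} is the same. The last two claims are general properties of narrow convergence \cite[Lemma 5.1.7]{AGS}.
\end{proof}

\section{Derivation of the macroscopic model}\label{sec:macro}

The macroscopic model for $u$ and $\nu_{t,x,a}$, where $a=(s,z^0)$, is
\begin{equation}\label{macro}
\begin{aligned}
\theta_1\partial_tu_i-\nabla\cdot(\hD_i\nabla u_i)&=F_i,& F&=p_1f^1(u)+\int_\cA\int_{\R_+^N} s\,h^1(u,z)\,\nu_{t,x,a}(dz)\,\pi_x(da),\\
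\partial_t\nu_{t,x,a}+\nabla_z\cdot(b\,\nu_{t,x,a})&=0,& b&=(1-\kappa s)f^2(z)+s\,h^2(u,z),
\end{aligned}
\end{equation}
with no flux through $\partial\Omega$, $u(0)=u_0$ and $\nu_{0,x,a}=\delta_{z^0}$. Write $\nu_t=\nu_{t,x,a}(dz)\Pi(dx,da)$. The macroscopic entropy and dissipation are
\begin{align*}
H&=\theta_1\int_\Omega\eta^1(u)\,dx+\int\eta^2(z)\,d\nu_t,\\
\cD&=\int_\Omega\Big(4\sum_i\hD_i\nabla\sqrt{u_i}\cdot\nabla\sqrt{u_i}+p_1d^1(u)\Big)dx+\int\big((1-\kappa s)d^2(z)+s\,d^\Gamma(u,z)\big)d\nu_t .
\end{align*}

\begin{definition}\label{def:macro}
A pair $(u,\nu)$ with $\sqrt{u_i}\in L^2(0,T;H^1(\Omega))$ is a \emph{renormalized solution} of \eqref{macro} with data $(u_0,\Pi,H_0)$ if the following hold.
\begin{enumerate}[label=(\roman*)]
\item $e^{-Kt}H(t)+\int_0^te^{-Kt'}\cD(t')\,dt'\le H_0$ for almost every $t$.
\item Equation \eqref{ren} holds with $m=\theta_1dx$, $\lambda=dx$, $A_i=\hD_i$ and $F$ from \eqref{macro}.
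\item For $\Pi$-almost every $(x,a)$ and all $g\in C_c^1([0,T)\times\R_+^N)$,
\begin{equation}\label{transport}
\int_0^T\!\!\int(\partial_tg+b\cdot D_zg)\,d\nu_{t,x,a}\,dt+g(0,z^0)=0 .
\end{equation}
\end{enumerate}
\end{definition}

All integrals exist by (i) and \ref{A3}. We can now state the main result.

\begin{theorem}\label{thm:main}
Assume \ref{G1}, \ref{G2} and \ref{A1}--\ref{A4}, and let $(u_\e^1,u_\e^2)$ be any renormalized solutions of \eqref{micro}. Along a subsequence, \eqref{data} and \eqref{const} hold, $u_\e^1\to u$ strongly, and $\nu_\e\to\nu$ narrowly. Every such limit $(u,\nu)$ is a renormalized solution of \eqref{macro} on $(0,T)$ with data $(u_0,\Pi,H_0)$.
\end{theorem}

\begin{proof}
The convergences follow from Propositions \ref{prop:conn} and \ref{prop:disc}. We verify the three conditions of Definition \ref{def:macro}.

(i) Multiply \eqref{ent} by a continuous function $\varpi_0(t)\ge0$ and integrate. The dissipation then carries the continuous weight $e^{-Kt}\int_t^T\varpi_0$. The gradient term of the connected phase is lower semicontinuous by \eqref{lsc}, and that of the inclusions is nonnegative. All other terms are lower semicontinuous by the strong convergence of $u_\e^1$ and by \eqref{bulk2} and \eqref{surf}. Since $\varpi_0$ is arbitrary, (i) follows.

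(ii) Fix $E$ and let $\e\to0$ in \eqref{trunc} for $j=1$. The first two terms converge by strong convergence and \eqref{data}. The flux converges by \eqref{fluxconv} with $\chi=\partial_l\Phi_i^E$. The bulk reaction term converges by strong convergence. The interface term converges by \eqref{surf} and Lemma \ref{lem:apriori}(ii). Hence $u$ satisfies \eqref{trunc} with the macroscopic coefficients and with the same constant $C$. Lemma \ref{lem:chain} gives (ii).

(iii) Let $z_k^E(t)$ be the $m_\e^2$-mean of $\Phi^E(u_\e^2(t))$ over $\e\overline{Y_k}$. The inclusions have disjoint closures, so in \eqref{ren} we may take a test function that is independent of $x$ on one inclusion and vanishes on the others. This shows that $z_k^E$ is absolutely continuous, starts from the mean of $\Phi^E(u^2_{\e,0})$, and satisfies
\[
M_k\dot z_k^E=\int_{\e\overline{Y_k}}D\Phi^E(u_\e^2)F_\e^2\,d\lambda_\e^2+\varrho_k .
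\]
Here $\varrho_k$ is the term with $D^2\Phi^E$. As in Lemma \ref{lem:apriori},
\[
\sum_k\Big(\int_0^T|\varrho_k|\,dt+M_k|z_k^E(0)-z_k^0|\Big)\le\frac C{\log E}.
\]
Let $g\in C_c^1([0,T)\times\overline\Omega\times\cA\times\R_+^N)$, and let $E$ be so large that $g=0$ for $|z|\ge E-1$. Differentiate $\sum_kM_kg(t,x_k,a_k,z_k^E(t))$ and integrate over $(0,T)$. We find
\begin{multline*}
\Big|\int g(0,x,a,z^0)\,d\Pi_\e+\sum_kM_k\int_0^T\partial_tg(t,x_k,a_k,z_k^E)\,dt\\
+\sum_k\int_0^T\!\!\int_{\e\overline{Y_k}}D_zg(t,x_k,a_k,z_k^E)\cdot D\Phi^E(u_\e^2)F_\e^2\,d\lambda_\e^2\,dt\Big|\le\frac{C_g}{\log E}.
\end{multline*}
The map $\Phi^E$ is bounded and Lipschitz. By \eqref{const} and \eqref{irreg}, the three functions $z_k^E$, $\Phi^E(z_\e)$ and $\Phi^E(u_\e^2)$ therefore differ by terms that tend to zero in $L^1(dt\otimes\lambda_\e^2)$. Moreover $D\Phi^E(u_\e^2)F_\e^2$ is equi-integrable. So, as $\e\to0$, we may replace $z_k^E$ by $\Phi^E(z_k)$ in the second term, and $(x_k,z_k^E)$ by $(x,\Phi^E(u_\e^2))$ in the third.

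By \eqref{Phi} and the choice of $E$, we have $g(\cdot,\Phi^E(z))=g(\cdot,z)$ for all $z$. Hence the truncation disappears from both terms. Proposition \ref{prop:disc} now gives
\[
\Big|\int g(0,x,a,z^0)\,d\Pi+\int(\partial_tg+b\cdot D_zg)\,d\nu\Big|\le\frac{C_g}{\log E}.
\]
Let $E\to\infty$. Finally take for $g$ the product of an arbitrary function of $(x,a)$ and a member of a countable dense family of functions of $(t,z)$. This proves \eqref{transport}.
\end{proof}

Next we show that the transport equation reduces to its characteristics under a further condition on $h^2$. Let $\ell(u)=1+|u|^{1+2/n}$.
\begin{enumerate}[label=(A\arabic*),start=5]
\item\label{A5} For all $u\in\R_+^N$, all $z\in(0,\infty)^N$ and all $R$,
\[
h^2(u,z)\cdot D\eta^2(z)\le C\ell(u)\eta^2(z),\qquad\|h^2(u,\cdot)\|_{W^{1,\infty}(\{|z|\le R\})}\le C_R\,\ell(u).
\]
\end{enumerate}
This puts no restriction on the bulk reactions. The networks of Remark \ref{rem:kin} satisfy \ref{A5} if, in addition, every interface reaction that changes phase $2$ has at most one molecule of phase $1$ on each side. For $n=2$, two molecules are allowed. Indeed, a reaction that leaves phase $1$ unchanged makes a nonpositive contribution to $h^2\cdot D\eta^2$. For any other reaction, let $X,Y$ be its two monomials in $z$. One of them, say $X$, grows at most linearly, and then $X\log(Y/X)\le C\eta^2(z)$ and $Y\log(X/Y)\le X$.

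\begin{theorem}\label{thm:ode}
Under \ref{A5}, every renormalized solution of \eqref{macro} satisfies $\nu_{t,x,a}=\delta_{Z(t,x,a)}$ almost everywhere. Here $Z(\cdot,x,a)$ is the unique solution on $[0,T]$ of
\begin{equation}\label{ode}
\partial_tZ=(1-\kappa s)f^2(Z)+s\,h^2(u(t,x),Z),\qquad Z(0)=z^0 .
\end{equation}
\end{theorem}

\begin{proof}
We have $\sqrt{u_i}\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)\subset L^{2+4/n}(Q)$. Hence $\ell=\ell(u(\cdot,x))$ is integrable in time for almost every $x$. Fix $(x,a)$ for which this and \eqref{transport} hold.

By \ref{A5} and quasi-positivity, \eqref{ode} has a unique local solution in $\R_+^N$. As long as $|Z|\le R$,
\[
\partial_t\eta^2(Z+\delta\one)\le C\ell\,\eta^2(Z+\delta\one)+C_R\,\ell\,\delta|\log\delta| ,
\]
with $C$ independent of $R$. Gronwall's lemma and $\delta\to0$ bound $\eta^2(Z)$ independently of $R$. So $Z$ exists on $[0,T]$.

Let $r$ be the squared Euclidean distance from $z$ to $Z(t)$, and put $g(t,z)=(1-r)_+^2$. This function has compact support in $z$. After multiplication with a cut-off in time, it is admissible in \eqref{transport}, as one sees by approximating $Z$ in $W^{1,1}(0,T)$. We have
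\[
|\partial_tg+b\cdot D_zg|\le C\ell\,r\,(1-r)_+\le C\ell\,(1-g).
\]
Thus $y(t)=\int(1-g)\,d\nu_{t,x,a}$ satisfies $y(t)\le C\int_0^t\ell y$ almost everywhere. Hence $y=0$, which is the claim.
\end{proof}

\begin{corollary}\label{cor:per}
Let the medium be periodic, with one inclusion per unit cell, and assume \ref{A1}--\ref{A5}. Suppose that the initial means converge strongly, in the sense that $\pi_x=\theta_2\delta_{(s,u_0^2(x))}$. Then along a subsequence, for $j=1,2$ and all continuous $\varphi$,
\[
\iint|u_\e^j-\varphi|\,dm_\e^j\to\theta_j\iint|u^j-\varphi|\,dx ,
\]
where
\begin{align*}
\theta_1\partial_tu_i^1-\nabla\cdot(\hD_i\nabla u_i^1)&=p_1f_i^1(u^1)+\gamma h_i^1(u^1,u^2),\\
\theta_2\partial_tu_i^2&=p_2f_i^2(u^2)+\gamma h_i^2(u^1,u^2).
\end{align*}
The first equation holds in the renormalized sense. The second holds as an ordinary differential equation for almost every $x$. For $\kappa=1$ this is the macroscopic model of \cite{Gahn}.
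\end{corollary}

\begin{proof}
Here $s=\gamma/\theta_2$. Apply Theorems \ref{thm:main} and \ref{thm:ode}, and put $u^1=u$ and $u^2(t,x)=Z(t,x,(s,u_0^2(x)))$. The unbounded integrand $|u^j_\e-\varphi|$ is admissible by Lemma \ref{lem:apriori}(i).
\end{proof}

We return to the general case, without \ref{A5}. The data are \emph{well prepared} if
\[
H_0=\theta_1\int_\Omega\eta^1(u_0)\,dx+\int\eta^2(z^0)\,d\Pi .
\]
This holds, for example, if $u^1_{\e,0}=u_0$ is continuous on $\overline\Omega$ and $u^2_{\e,0}$ is uniformly bounded and constant on each inclusion. A \emph{regular solution} is a pair $(v,Z)$ with values in a compact subset of $(0,\infty)^{2N}$ and with two further properties. The function $v\in H^1(Q)^N$ has $\nabla v\in L^\infty(Q)$ and is a weak solution of the first equation of \eqref{macro} with $\nu=\delta_Z$ and $v(0)=u_0$. The measurable function $Z$ solves \eqref{ode} with $v$ in place of $u$.

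\begin{theorem}\label{thm:ws}
Let the data be well prepared, and let $s$ be bounded on the support of $\Pi$. (The latter is automatic for $\kappa=1$ and for periodic media.) If a regular solution $(v,Z)$ exists on $[0,T]$, then every renormalized solution of \eqref{macro} equals $(v,\delta_Z)$. Consequently, if \eqref{data} holds for the whole sequence, then so do the convergences of Theorem \ref{thm:main}.
\end{theorem}

\begin{proof}
We truncate the relative entropy as in \cite{F17}, separately in each phase. Put
\[
e^j(u|v)=\eta^j(u)-\eta^j(v)-D\eta^j(v)\cdot(\Phi^E(u)-v).
\]
Let $E$ be large compared with the bounds on $(v,Z)$. By strict convexity and \eqref{Phi}, for $v$ in the range of the regular solution,
\begin{equation}\label{coerc}
e^j(u|v)\ge c_E|u-v|^2\ \text{ if }|u|\le E,\qquad e^j(u|v)\ge\tfrac12\eta^j(u)\ \text{ if }|u|>E .
\end{equation}
Define
\[
\mathcal E=\theta_1\int_\Omega e^1(u|v)\,dx+\int e^2(z|Z)\,d\nu_t,\qquad\mathcal L=H-\mathcal E .
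\]
Test the equation for $u$ with $\xi=\Phi_i^E$ and $\partial_i\eta^1(v)$. Test \eqref{transport} with $D\eta^2(Z)\cdot(\Phi^E(z)-E\one)$. Both choices are admissible by approximation, after multiplication with a cut-off in time. They show that $\mathcal L$ is absolutely continuous, and $\mathcal L(0)=H_0$ because the data are well prepared. The entropy inequality then gives
\begin{equation}\label{relent}
e^{-Kt}\mathcal E(t)\le\int_0^te^{-Kt'}\big(KH-\cD-\mathcal L'-K\mathcal E\big)\,dt' .
\end{equation}

To compute $\mathcal L'$ we also test the equations for $v_i$ and $Z_i$ with $\Phi_i^E(u)/v_i-1$ and $\Phi_i^E(z)/Z_i-1$. Write $U=(u,z)$, $W=(v,Z)$ and $\Phi^E(U)=(\Phi^E(u),\Phi^E(z))$. Using $\theta_1=p_1+\kappa\int s\,d\pi_x$, we obtain
\[
KH-\cD-\mathcal L'=\int_\Omega\big(I+p_1r^1(u,v)\big)dx+\int\big((1-\kappa s)\,r^2(z,Z)+s\,r^\Gamma\big)d\nu_t ,
\]
where
\begin{align*}
I&=-4\sum_i\hD_i\nabla\sqrt{u_i}\cdot\nabla\sqrt{u_i}+\sum_i\hD_i\nabla v_i\cdot\nabla\frac{\Phi_i^E(u)}{v_i}+\sum_{i,l}\hD_l\nabla u_l\cdot\nabla\big(\partial_i\eta^1(v)\,\partial_l\Phi_i^E(u)\big),\\
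r^\Gamma&=\kappa K\eta^\Gamma(U)-d^\Gamma(U)-D\eta^\Gamma(W)\cdot D\Phi^E(U)h(U)-\sum_{l=1}^{2N}h_l(W)\Big(\frac{\Phi_l^E(U)}{W_l}-1\Big).
\end{align*}
The terms $r^j$ are defined like $r^\Gamma$, with $K,\eta^j,d^j,f^j$ in place of $\kappa K,\eta^\Gamma,d^\Gamma,h$.

\emph{Diffusion.} On $\{|u|\le E\}$ we have $I=-\sum_i\hD_iX_i\cdot X_i\le0$, where $X_i=2\nabla\sqrt{u_i}-\sqrt{u_i}\,\nabla\log v_i$. On $\{|u|>E\}$, \eqref{Phi} gives
\[
I\le-\Big(c-\frac C{\log E}\Big)|\nabla\sqrt u|^2+C|u|^{1/2}|\nabla\sqrt u|+C|u| ,
\]
with $c,C$ independent of $E$. We fix $E$ so large that the bracket is at least $c/2$. Then $I\le Ce^1(u|v)$ by Young's inequality and \eqref{coerc}.

\emph{Reactions.} Choose $\delta_0>0$ such that the $\delta_0$-neighbourhood of the range of $W$ has compact closure in $(0,\infty)^{2N}$, and such that $\Phi^E$ is the identity on it. If $|U-W|\le\delta_0$, then
\[
r^\Gamma=\sum_l\big(h_l(U)-h_l(W)\big)\log\frac{U_l}{W_l}+\sum_lh_l(W)\Big(\log\frac{U_l}{W_l}-\frac{U_l}{W_l}+1\Big)\le C|U-W|^2 .
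\]
If $|U-W|>\delta_0$, then $\eta^\Gamma(U)\le C(e^1+e^2)$ by \eqref{coerc}. In the third term of $r^\Gamma$, the rate $h^j$ occurs only where the concentration of phase $j$ is at most $E^2$. By \ref{A3} with $\delta$ small, this term is therefore at most $d^\Gamma(U)+C\eta^\Gamma(U)$. The last term of $r^\Gamma$ is bounded. In both cases $r^\Gamma\le C(e^1+e^2)$. In the same way $r^j\le Ce^j$, since $D\Phi^Ef^j$ is bounded.

As $s$ is bounded, the integrand in \eqref{relent} is at most $C\mathcal E$. Gronwall's lemma gives $\mathcal E=0$, and \eqref{coerc} gives $u=v$ and $\nu=\delta_Z$.
\end{proof}

Finally we show that a condition such as \ref{A3} is needed. Consider a conversion $A\rightleftharpoons B$ in the connected phase, catalysed on the interface by two molecules of a species in the inclusions. For $\kappa=1$, three is the lowest order that Remark \ref{rem:kin} does not cover completely.

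\begin{proposition}\label{prop:counter}
Take a periodic medium as in Corollary \ref{cor:per}, with $N=2$ and $A_1^1=A_2^1$. Let $f^1=f^2=h^2=0$ and
\[
h^1(u,z)=z_1^2\,(u_2-u_1)\,(1,-1).
\]
Then \ref{A2} holds with $K=0$ and $c^j=\one$. There are well prepared data satisfying \ref{A4} and \eqref{data} with the following properties. Each microscopic problem has a bounded solution, and \eqref{macro} has a regular solution $(v,Z)$, but $u_\e^1$ converges strongly to a limit different from $v$.
\end{proposition}

\begin{proof}
Let $L\in\N$ and $u^1_{\e,0}=(3,1)$. Let $u^2_{\e,0}=(L^{n/2},1)$ on the inclusions indexed by $L\Z^n$, and $u^2_{\e,0}=(1,1)$ on all others. We take $u_\e^2$ constant in time. Then $u^1_{\e,1}+u^1_{\e,2}=4$, and the difference $u^1_{\e,1}-u^1_{\e,2}$ solves a linear equation with absorption, so it lies in $[0,2]$. This gives a bounded positive solution, which is also a renormalized solution.

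It solves the problem in which $z_1^2$ is replaced by $\min(z_1^2,L^n)$ as well, and those rates satisfy \ref{A3}. The mean of $z_1^2$ over the inclusions tends to $2-L^{-n}$. By Theorems \ref{thm:main} and \ref{thm:ws}, $u_\e^1$ converges for fixed $L$ to the spatially constant function with
\[
u_1+u_2=4,\qquad u_1-u_2=2\exp\big(-2\gamma(2-L^{-n})\,t/\theta_1\big).
\]
The exceptional inclusions have density $L^{-n}$ and contribute $O(L^{-n/2}\log L)$ to the entropy. Now let $L=L(\e)\to\infty$ slowly enough. By a diagonal argument the data are well prepared, with $u_0=(3,1)$ and $z^0=(1,1)$, and $u^1_{\e,1}-u^1_{\e,2}\to2e^{-4\gamma t/\theta_1}$ strongly. The regular solution for these data has $v_1-v_2=2e^{-2\gamma t/\theta_1}$.
\end{proof}

\section{Discussion}

The entropy inequality and condition \ref{A3} are enough to homogenize the two-phase problem on every time interval. No bound in $L^\infty$, no integrability of the reaction rates and no regularity of the limit is needed. For general data the inclusions at a macroscopic point form a population, which is described by \eqref{macro}. A single concentration suffices when they have the same surface-to-volume ratio and the same initial state, and the hypotheses of Theorem \ref{thm:ode} or \ref{thm:ws} hold.

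The results have some limits. Beyond the lifespan of a regular solution we obtain convergence only along subsequences, since we do not prove uniqueness of renormalized solutions. We do not know whether $\nu_{t,x,a}$ remains a Dirac mass when \ref{A5} fails and no regular solution exists. Proposition \ref{prop:counter} shows that \ref{A3} cannot be omitted, but not that it is necessary for each particular network. Its example uses data that are not bounded uniformly in $\e$. Unlike \cite{Gahn}, we consider only nonnegative solutions, and rates that do not depend explicitly on time or position.

\appendix
\section{Ergodic averages and effective fluxes}

The following facts are standard, see \cite{JKO,ZP}. We apply them only to countably many stationary measures, all of which are built from the medium and the $A_i^1$. The null set excluded in Section \ref{sec:model} is the union of the corresponding exceptional sets.

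\begin{lemma}\label{lem:erg}
Let $\mu$ be a stationary random signed measure with $\E|\mu|((0,1]^n)<\infty$, and let $\bar\mu=\E\mu((0,1]^n)$. Almost surely, $\e^n\mu(\cdot/\e)\to\bar\mu\,dx$ against all functions in $C_c(\R^n)$. Moreover $\E|(\rho_R*\mu)(0)-\bar\mu|\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
We may assume $\mu\ge0$. The first claim is the ergodic theorem for random measures \cite[Section 12.2]{DVJ}. It gives $(\rho_R*\mu)(0)\to\bar\mu$ almost surely. These nonnegative variables have expectation $\bar\mu$, so Scheff\'e's lemma gives the second claim.
\end{proof}

\begin{lemma}\label{lem:flux}
There are stationary fields $q_{i,e}=Pq_{i,e}$, linear in $e\in\R^n$, which are limits of fields $P(e+\nabla w)$, $w\in\cS$, in the norm $\langle|\cdot|^2\rangle^{1/2}$. The fluxes $\sigma_{i,e}=A_i^1q_{i,e}$ satisfy
\[
\langle\sigma_{i,e}\rangle=\hD_ie,\qquad\langle\sigma_{i,e}\cdot q_{i,e'}\rangle=e'\cdot\hD_ie .
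\]
Almost surely, $\int\sigma_{i,e}\cdot\nabla\psi\,d\lambda^1=0$ for all $\psi\in C_c^1(\R^n)$.
\end{lemma}

\begin{proof}
The stationary fields $q=Pq$ with $\langle|q|^2\rangle<\infty$ form a Hilbert space with scalar product $\langle A_i^1q\cdot q'\rangle$. Let $q_{i,e}$ be the element of least norm in the closure of $\{P(e+\nabla w):w\in\cS\}$. Then $\langle\sigma_{i,e}\cdot\nabla w\rangle=0$ for all $w\in\cS$, which gives both formulas.

For a bounded random variable $g$ and $\psi\in C_c^\infty(\R^n)$, the function $w(\omega,y)=\int g(\tau_x\omega)\psi(y-x)\,dx$ belongs to $\cS$. By Fubini's theorem and stationarity,
\[
0=\langle\sigma_{i,e}\cdot\nabla w\rangle=\E\Big[g\int\sigma_{i,e}\cdot\nabla\psi\,d\lambda^1\Big].
\]
Since $g$ is arbitrary, the last claim follows by letting $\psi$ run through a countable dense family.
\end{proof}

After rescaling and by density, $\int\sigma_{i,e}(x/\e)\cdot\nabla(v\psi)\,d\lambda_\e^1=0$ for all $v\in V_\e^1$ and $\psi\in C_c^1(\Omega')$, provided $\Omega'\Subset\Omega$ and $\e$ is small. This is the form used in Section \ref{sec:comp}.

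\end{document}
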